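\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fR}{\mathfrak{R}}
\DeclareMathOperator{\asdim}{asdim}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\title[Permanence for regular FDC]{Elementary Proofs of Permanence for Regular Finite Decomposition Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

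\begin{document}

\begin{abstract}
We give short, self-contained proofs of the main results of Kasprowski, Nicas and Rosenthal on regular finite decomposition complexity. The first says that Fibering Permanence implies the other standard permanence properties for any collection that contains the metric families of finite asymptotic dimension. The second says that regular finite decomposition complexity passes to quotients by finite groups, with no increase in ordinal complexity. The proofs use neither embeddings into products of trees, nor Assouad--Nagata dimension, nor a Hurewicz-type theorem.
\end{abstract}

\maketitle

\section{Introduction}

Finite decomposition complexity (FDC) is a weakening of finite asymptotic dimension due to Guentner, Tessera and Yu \cite{GTY12,GTY13}. In \cite{KNR}, Kasprowski, Nicas and Rosenthal defined a variant called \emph{regular FDC}. Informally, a metric family has regular FDC if it can be reduced to a bounded family by repeatedly fibering over families of finite asymptotic dimension. The families for which $\alpha$ steps suffice form a collection $\fR_\alpha$, and $\fR$ is the union of these collections over all countable ordinals $\alpha$.

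The main theorem of \cite{KNR} shows that one permanence property governs the others surveyed in \cite{Gue}. The definitions are recalled in Sections~\ref{sec:prelim} and~\ref{sec:perm}.

\begin{thm}[{\cite[Theorem 1.1]{KNR}}]\label{thm:A}
If a collection $\fC$ of metric families satisfies Fibering Permanence and every family of finite asymptotic dimension belongs to $\fC$, then Coarse, Finite Amalgamation, Finite Union, Union and Limit Permanence all hold for $\fC$.
\end{thm}

This applies to $\fR$ (Theorem~\ref{thm:fibering}). Most of the technical work in \cite{KNR} goes into one further permanence property, which leads to split injectivity of assembly maps for groups with torsion (Corollary~\ref{cor:assembly}).

\begin{thm}[{\cite[Theorem 5.28]{KNR}}]\label{thm:B}
Finite Quotient Permanence holds for each $\fR_\alpha$, and hence for $\fR$.
\end{thm}

We prove both theorems from the definitions. In the original proof of Theorem~\ref{thm:A} the longest step is Union Permanence, for which a coarse map to a family of trees is built by induction. We observe that Union Permanence follows quickly once Limit Permanence is known: it suffices to slice each space by one explicit $1$-Lipschitz function. For Coarse and Limit Permanence, and for the fact that $\fR$ satisfies Fibering Permanence, we keep the short arguments of \cite{KNR} with minor changes.

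The larger saving is in Theorem~\ref{thm:B}. The only earlier proof that we know, the one in \cite{KNR}, requires Finite Union Permanence for each $\fR_\alpha$, which in turn comes from an extension theorem for coarse maps. That theorem is obtained by embedding the target in a product of $0$-hyperbolic spaces \cite{GTY13}, analyzing a cone metric over this product, and applying the Hurewicz theorem for Assouad--Nagata dimension \cite{BDLM}. We make two changes. First, we replace the cone by a combinatorial horoball in the sense of Groves and Manning \cite{GM}, built directly over the target. Its scales grow so quickly that a decomposition chosen for one level has pieces of diameter at most one on the next. Finite asymptotic dimension can then be checked by hand, and the three ingredients above are no longer needed. Second, we run the induction over images of arbitrary subspaces, invariant or not, so that no union theorem is needed either. Non-invariant subspaces were used in a similar way by Kasprowski, for equivariant maps, in \cite[Lemma 3.7]{Kas}.

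Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:asdim} bounds the asymptotic dimension of spaces of finite subsets, and Section~\ref{sec:ext} contains the horoball construction. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:perm}. The proof of Theorem~\ref{thm:A} does not depend on Sections~\ref{sec:asdim} and~\ref{sec:ext}.

\section{Preliminaries}\label{sec:prelim}

We use the terminology of \cite{KNR}. Let $\bbN=\{0,1,2,\dots\}$. For a point or subset $A$ of a metric space, put $B_R(A)=\{x\mid d(x,A)\le R\}$.

By a \emph{metric family} we mean a set of metric spaces. We discard empty members, and we allow repetitions when indexing a family. A family is \emph{bounded} if the diameters of its members have a common finite bound. A \emph{subfamily} of $\mcX$ is a family of subspaces of members of $\mcX$. A \emph{map} $F\colon\mcX\to\mcY$ is a set of functions from members of $\mcX$ to members of $\mcY$ in which every member of $\mcX$ occurs as a domain. For a subfamily $\mcB$ of $\mcY$ we write $F^{-1}(\mcB)=\{f^{-1}(B)\mid f\in F,\ B\in\mcB\}$.

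The map $F$ is \emph{coarse} if one non-decreasing function $\rho\colon[0,\infty)\to[0,\infty)$, its \emph{control function}, satisfies $d(f(x),f(x'))\le\rho(d(x,x'))$ for all $f\in F$ and all $x,x'$. It is a \emph{coarse embedding} if, in addition, $\delta(d(x,x'))\le d(f(x),f(x'))$ for one non-decreasing function $\delta$ tending to infinity.

A collection of subsets is \emph{$r$-disjoint} if $d(x,x')>r$ whenever $x$ and $x'$ lie in different members of it. An \emph{$(r,n)$-decomposition} of a space is a cover by subsets, called \emph{pieces}, each having one of $n+1$ colors, such that the pieces of any one color are $r$-disjoint.

\begin{defi}\label{def:asdim}
We write $\asdim\mcY\le n$ if for each $r>0$ there is a number $D(r)$ such that every $Y\in\mcY$ has an $(r,n)$-decomposition into pieces of diameter at most $D(r)$.
\end{defi}

\begin{defi}
Let $\fR_0$ consist of the bounded families. For an ordinal $\alpha>0$, a family $\mcX$ belongs to $\fR_\alpha$ if it admits a coarse map $F\colon\mcX\to\mcY$ with $\asdim\mcY<\infty$ such that $F^{-1}(\mcB)\in\bigcup_{\beta<\alpha}\fR_\beta$ for all bounded subfamilies $\mcB$ of $\mcY$. We call $F$ a \emph{witness}. The families with \emph{regular FDC} are those in the union $\fR$ of the $\fR_\alpha$ with $\alpha$ countable.
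\end{defi}

Maps to a point show that $\fR_\beta\subseteq\fR_\alpha$ for $\beta<\alpha$. Identity maps show that $\fR_1$ contains every family of finite asymptotic dimension.

\begin{defi}
A collection $\fC$ satisfies \emph{Coarse Permanence} if it contains every family that coarsely embeds into one of its members.
\end{defi}

\begin{rem}\label{rem:nbhd}
Suppose that $\fC$ satisfies Coarse Permanence, that $A_i\subseteq X_i$, and that $\{A_i\}\in\fC$. Then, for fixed $R$, every subfamily of $\{B_R(A_i)\}$ lies in $\fC$. Indeed, moving each point into $A_i$ by at most $R+1$ changes distances by at most $2R+2$. In particular, $\fC$ is closed under passing to subfamilies.
\end{rem}

\begin{lemma}\label{lem:coarse}
Each $\fR_\alpha$ satisfies Coarse Permanence.
\end{lemma}

\begin{proof}
Let $E\colon\mcX'\to\mcX$ be a coarse embedding with $\mcX\in\fR_\alpha$. If $\alpha=0$, then $\mcX'$ is bounded. Otherwise let $F$ be a witness for $\mcX$. For bounded $\mcB$, the family $(F\circ E)^{-1}(\mcB)$ coarsely embeds into $F^{-1}(\mcB)$. By induction on $\alpha$, the map $F\circ E$ is a witness for $\mcX'\in\fR_\alpha$.
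\end{proof}

\section{Asymptotic dimension of spaces of finite subsets}\label{sec:asdim}

For a metric space $Y$ and $m\ge1$, let $Y^{(m)}$ be the set of non-empty subsets of $Y$ with at most $m$ points. We give it the Hausdorff metric, so $d(S,S')\le r$ means that $S\subseteq B_r(S')$ and $S'\subseteq B_r(S)$. This construction is known to preserve finite asymptotic dimension; see \cite{RS,WYZ}. A crude bound is enough for us. Its proof is a form of the standard argument that turns a cover of bounded multiplicity into a colored one (compare \cite[Theorem 9.9]{Roe}).

\begin{prop}\label{prop:subsets}
If $\asdim\mcY\le n$, then $\asdim\{Y^{(m)}\mid Y\in\mcY\}\le m(n+1)-1$.
\end{prop}

\begin{proof}
Put $M=m(n+1)$ and fix $r>0$. Take a $(2Mr,n)$-decomposition of $Y\in\mcY$ into pieces of diameter at most $D=D(2Mr)$. For $S\in Y^{(m)}$, let $T_j(S)$ be the set of pieces that meet $B_{jr}(S)$. A ball of radius $Mr$ meets at most one piece of each color, so
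\[
\emptyset\ne T_0(S)\subseteq T_1(S)\subseteq\dots\subseteq T_M(S),\qquad |T_M(S)|\le M.
\]
Hence we can choose $j<M$ with $T_j(S)=T_{j+1}(S)$. Give $S$ the color $j$, and sort the sets of color $j$ into classes according to the value of $T_j$.

If $S$ and $S'$ have color $j$ and $d(S,S')\le r$, then $T_j(S)\subseteq T_{j+1}(S')=T_j(S')$, and by symmetry they are in the same class. So the classes of one color are $r$-disjoint. If $S$ and $S'$ are in the same class, then every point of either set lies in a piece that meets the $Mr$-neighborhood of the other. So each class has diameter at most $D+Mr$.
\end{proof}

\section{An extension theorem via horoballs}\label{sec:ext}

The following statement contains the Extension Theorem \cite[Theorem 4.1]{KNR}. Part (2) is included only to recover that theorem; what we use later is part (1).

\begin{thm}\label{thm:ext}
For $i\in I$, let $A_i$ be a non-empty subspace of a metric space $X_i$, and let $\{f_i\colon A_i\to Y_i\}$ be a coarse map with $\asdim\{Y_i\}\le n$. Then there are a coarse map $\{g_i\colon X_i\to H_i\}$ with $\asdim\{H_i\}\le 2n+1$ and numbers $r_0,r_1,\dots$ such that:
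\begin{enumerate}
\item for all $i\in I$, $a\in A_i$ and $R\in\bbN$,
\[
g_i^{-1}\big(B_R(g_i(a))\big)\subseteq B_{R+1}\Big(f_i^{-1}\big(B_{r_R}(f_i(a))\big)\Big);
\]
\item $g_i|_{A_i}=\theta_i\circ f_i$ for a coarse embedding $\{\theta_i\colon Y_i\to H_i\}$.
\end{enumerate}
\end{thm}

With $r_k=2^k$, the graph in the proof would be the horoball of \cite{GM}, in the form given for metric spaces in \cite[Definition 4.1]{Hru}. Mackay and Sisto \cite{MS} estimate the dimension of such horoballs by cutting them into horizontal layers, as we do. The formula for $g_i$ is a discrete version of the one in \cite[Proposition 4.10]{KNR}. What makes the argument short is the term $D(r_k)$ in the choice of scales.

\begin{proof}
Let $\rho$ be a control function for $\{f_i\}$, and let $D$ be as in Definition~\ref{def:asdim} for $\{Y_i\}$. Set
\[
r_0=1,\qquad r_{k+1}=\max\{2r_k,\ D(r_k),\ \rho(3k+3)\}.
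\]
No constant below depends on $i$, so we drop this index. Form a graph on $H=Y\times\bbN$ with a \emph{vertical} edge from $(y,k)$ to $(y,k+1)$, and a \emph{horizontal} edge from $(y,k)$ to $(y',k)$ whenever $0<d(y,y')\le r_k$. Give $H$ the graph metric. For $v=(y,k)$, $v'=(y',k')$ and $\ell,R\in\bbN$ we have
\begin{align}
\ell\ge k,k'\ \text{ and }\ d(y,y')\le r_\ell\quad&\Longrightarrow\quad d(v,v')\le 2\ell-k-k'+1,\label{eq:up}\\
d(v,v')\le R\quad&\Longrightarrow\quad |k-k'|\le R\ \text{ and }\ d(y,y')\le r_{k+R}.\label{eq:down}
\end{align}
For \eqref{eq:up}, go up to level $\ell$, cross at most one edge, and come down. For \eqref{eq:down}, a path of length at most $R$ from $v$ with $s$ horizontal edges never rises above level $k+R-s$, so $d(y,y')\le s\,r_{k+R-s}\le 2^sr_{k+R-s}\le r_{k+R}$.

\emph{The dimension of $H$.} Fix an integer $R\ge1$. For $j\in\bbN$ let $I_j=\{k\in\bbN\mid jR\le k<(j+1)R\}$, and choose an $(r_{(j+2)R},n)$-decomposition of $Y$ into pieces of diameter at most $r_{(j+2)R+1}$. Cover $H$ by the sets $U\times I_j$, where $U$ is a piece of the $j$th decomposition. Color $U\times I_j$ by the color of $U$ together with the parity of $j$. This uses $2n+2$ colors. By \eqref{eq:up} with $\ell=(j+2)R+1$, each $U\times I_j$ has diameter at most $4R+3$. Suppose that $U\times I_j$ and $U'\times I_{j'}$ have the same color and contain points $(y,k)$ and $(y',k')$ at distance at most $R$. By \eqref{eq:down} we have $|j-j'|\le1$, so $j=j'$, and also $d(y,y')\le r_{(j+2)R}$, so $U=U'$. Thus $\asdim\{H_i\}\le2n+1$.

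\emph{The map $g$.} For $x\in X$ let $k(x)=\lfloor d(x,A)\rfloor$, and choose $p(x)\in A$ with $d(x,p(x))<k(x)+1$, taking $p(x)=x$ if $x\in A$. Define
\[
g(x)=\big(f(p(x)),\,k(x)\big).
\]
Suppose that $d(x,x')\le R$ for an integer $R\ge1$, and say $k(x')\le k(x)$. Put $\ell=k(x)+R$. Then $\ell-k(x')\le2R$ and
\[
d(p(x),p(x'))\le 2k(x)+2+R\le3\ell.
\]
Since $\rho(3\ell)\le r_\ell$, \eqref{eq:up} gives $d(g(x),g(x'))\le3R+1$. So $\{g_i\}$ is coarse.

If $a\in A$ and $g(x)$ is within $R$ of $g(a)=(f(a),0)$, then \eqref{eq:down} gives $k(x)\le R$ and $d(f(a),f(p(x)))\le r_R$. As $d(x,p(x))<R+1$, this proves (1). For (2), put $\theta(y)=(y,0)$ and $\delta(t)=\min\{\ell\mid t\le r_\ell\}$. By \eqref{eq:up} and \eqref{eq:down},
\[
\delta(d(y,y'))\le d(\theta(y),\theta(y'))\le2\delta(d(y,y'))+1.\qedhere
\]
\end{proof}

\section{Permanence properties}\label{sec:perm}

We first check that Theorem~\ref{thm:A} applies to regular FDC. We then prove its five assertions in turn, and finish with finite quotients.

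\begin{defi}
A collection $\fC$ satisfies \emph{Fibering Permanence} if $\mcX\in\fC$ whenever there is a coarse map $F\colon\mcX\to\mcY$ such that $\mcY\in\fC$ and $F^{-1}(\mcB)\in\fC$ for all bounded subfamilies $\mcB$ of $\mcY$.
\end{defi}

\begin{thm}\label{thm:fibering}
Fibering Permanence holds for $\fR$.
\end{thm}

\begin{proof}
Let $F\colon\mcX\to\mcY$ be as in the definition, with $\mcY\in\fR_\alpha$ and $\alpha$ countable. For $n\in\bbN$, the inverse image of the family of all $n$-balls lies in $\fR_{\gamma_n}$ for some countable $\gamma_n$. The ordinal $\gamma=\sup_n\gamma_n$ is countable, and by Lemma~\ref{lem:coarse} the inverse image of every bounded subfamily lies in $\fR_\gamma$.

We show by induction on $\alpha$ that this last condition forces $\mcX\in\fR_{\gamma+\alpha}$. If $\alpha=0$, then $\mcX=F^{-1}(\mcY)\in\fR_\gamma$. Otherwise let $G$ be a witness for $\mcY$. For bounded $\mcB$ we have $G^{-1}(\mcB)\in\fR_\beta$ with $\beta<\alpha$. The induction hypothesis, applied to the restriction $(G\circ F)^{-1}(\mcB)\to G^{-1}(\mcB)$ of $F$, puts $(G\circ F)^{-1}(\mcB)$ in $\fR_{\gamma+\beta}$. Since $\gamma+\beta<\gamma+\alpha$, the map $G\circ F$ is the required witness.
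\end{proof}

From here until the end of the proof of Theorem~\ref{thm:union}, let $\fC$ be any collection satisfying the hypotheses of Theorem~\ref{thm:A}.

\begin{thm}\label{thm:coarse}
The collection $\fC$ satisfies Coarse Permanence.
\end{thm}

\begin{proof}
A coarse embedding pulls bounded families back to bounded families, and these lie in $\fC$. Apply Fibering Permanence.
\end{proof}

We may now use Remark~\ref{rem:nbhd} for $\fC$, and we do so without further comment.

\begin{defi}
\emph{Finite Amalgamation Permanence} is the condition that $\mcX_1\cup\dots\cup\mcX_n\in\fC$ whenever $\mcX_1,\dots,\mcX_n\in\fC$.
\end{defi}

\begin{thm}\label{thm:amalg}
The collection $\fC$ satisfies Finite Amalgamation Permanence.
\end{thm}

\begin{proof}
We may assume that $n=2$ and that both families are non-empty. Map $\mcX_1\cup\mcX_2$ to $\mcX_1$ by the identity on the members of $\mcX_1$ and by constant functions on the others. The inverse image of a bounded subfamily $\mcB$ is a subfamily of $\mcB\cup\mcX_2$. The analogous map $\mcB\cup\mcX_2\to\mcX_2$ collapses only uniformly bounded spaces, so it is a coarse embedding. Hence $\mcB\cup\mcX_2\in\fC$, and Fibering Permanence applies.
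\end{proof}

Both union theorems will come from fibering over a ray. Given $1$-Lipschitz functions $h_X\colon X\to[0,\infty)$ for $X\in\mcX$, consider the families of \emph{slices}
\[
\mcS_D=\big\{h_X^{-1}([t,t+D])\ \big|\ X\in\mcX,\ t\ge0\big\}.
\]
The ray has asymptotic dimension one, so Fibering Permanence gives
\begin{equation}\label{eq:slice}
\mcS_D\in\fC\ \text{ for all }D\in\bbN\quad\Longrightarrow\quad\mcX\in\fC.
\end{equation}

\begin{defi}
\emph{Finite Union Permanence} is the condition that $\mcX\in\fC$ whenever there are $\mcX_1,\dots,\mcX_n\in\fC$ such that each $X\in\mcX$ is a union of subspaces $X_1\cup\dots\cup X_n$ with $X_j\in\mcX_j$.
\end{defi}

\begin{thm}\label{thm:finunion}
The collection $\fC$ satisfies Finite Union Permanence.
\end{thm}

\begin{proof}
We may assume that $n=2$. Take $h_X(x)=d(x,X_1)$. The slice with $t=0$ is $B_D(X_1)$, and each slice with $t>0$ is contained in $X_2$. So $\mcS_D\in\fC$ by Theorem~\ref{thm:amalg}, and \eqref{eq:slice} applies.
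\end{proof}

\begin{defi}
\emph{Limit Permanence} is the condition that $\mcX\in\fC$ whenever, for every $r>0$, there is a family $\mcZ_r\in\fC$ such that each $X\in\mcX$ is an $r$-disjoint union of members of $\mcZ_r$.
\end{defi}

\begin{thm}\label{thm:limit}
The collection $\fC$ satisfies Limit Permanence.
\end{thm}

\begin{proof}
For $x,x'\in X$, let $u(x,x')$ be the least $n\in\bbN$ such that $x$ and $x'$ are joined by a finite chain in $X$ with steps of length at most $n$. Then $u$ is an ultrametric and $u\le d+1$, so the identity functions form a coarse map $\mcX\to\{(X,u)\mid X\in\mcX\}$. The target has asymptotic dimension zero, because the classes of the equivalence relation $u\le r$ are $r$-disjoint and have diameter at most $r$ in $(X,u)$. A chain with steps of length at most $r$ cannot pass from one member of an $r$-disjoint union to another. So every set of $u$-diameter at most $r$ is contained in a member of $\mcZ_r$, and Fibering Permanence applies.
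\end{proof}

\begin{defi}
\emph{Union Permanence} is the condition that $\mcX\in\fC$ in the following situation. Each $X\in\mcX$ is a union of subspaces $X_j$, $j\in J_X$, and the family $\mcZ$ of all these subspaces lies in $\fC$. For every $r>0$ there are subspaces $Y_X(r)\subseteq X$ with $\{Y_X(r)\mid X\in\mcX\}\in\fC$ such that, for each $X$, the sets $X_j\setminus Y_X(r)$, $j\in J_X$, are $r$-disjoint.
\end{defi}

\begin{thm}\label{thm:union}
The collection $\fC$ satisfies Union Permanence.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:amalg} we may replace each empty $Y_X(r)$ by a point. Consider the $1$-Lipschitz functions
\[
h_X(x)=\min_{n=1,2,\dots}\big(n+d(x,Y_X(n))\big).
\]
By \eqref{eq:slice} and Theorem~\ref{thm:limit}, it suffices to fix integers $D\ge0$ and $r\ge1$ and to write all slices $h_X^{-1}([t,t+D])$ as $r$-disjoint unions of members of one family in $\fC$.

A slice with $t>r$ misses $Y_X(r)$, on which $h_X\le r$. It is therefore the $r$-disjoint union of its intersections with the $X_j$. A slice with $t\le r$ is contained in
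\[
W_X=\bigcup_{n=1}^{r+D}B_{r+D}(Y_X(n)),
\]
and we leave it undivided. The family $\mcW=\{W_X\mid X\in\mcX\}$ lies in $\fC$ by Theorem~\ref{thm:finunion}. The sets we have used form a subfamily of $\mcZ\cup\mcW$, which lies in $\fC$ by Theorem~\ref{thm:amalg}.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}. The last argument works equally well if the subspaces $X_j$ depend on $r$, as they do in Dydak's version of Union Permanence \cite[Proposition 6.5]{Dyd}.

We turn to quotients. If a finite group $F$ acts on $X$ by isometries, then $F\backslash X$ carries the metric $d(Fx,Fx')=\min_{h\in F}d(x,hx')$, and the quotient map is $1$-Lipschitz. As in \cite{AV}, it is useful to view this as the Hausdorff distance between orbits.

\begin{defi}
A collection $\fC$ satisfies \emph{Finite Quotient Permanence} if $\{F\backslash X\mid X\in\mcX\}\in\fC$ whenever $\mcX\in\fC$ and a finite group $F$ acts by isometries on each member of $\mcX$.
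\end{defi}

Theorem~\ref{thm:B} is the case $A_i=X_i$, $F_i=F$ of the next result. Note that the $A_i$ need not be invariant, and that nothing is assumed about the complexity of the $X_i$.

\begin{thm}\label{thm:quot}
Fix $m\ge1$. For $i\in I$, let a group $F_i$ of order at most $m$ act by isometries on a metric space $X_i$, with quotient map $q_i$, and let $A_i\subseteq X_i$. If $\{A_i\}\in\fR_\alpha$, then $\{q_i(A_i)\}\in\fR_\alpha$.
\end{thm}

\begin{proof}
We use induction on $\alpha$. The case $\alpha=0$ holds because each $q_i$ is $1$-Lipschitz. For $\alpha>0$, choose functions $f_i\colon A_i\to Y_i$ from a witness for $\{A_i\}$, and let $g_i\colon X_i\to H_i$ and $r_0,r_1,\dots$ be given by Theorem~\ref{thm:ext}. Send each orbit to its image under $g_i$:
\[
\Phi_i\colon q_i(A_i)\to H_i^{(m)},\qquad \Phi_i(q_i(x))=\{g_i(hx)\mid h\in F_i\}.
\]
We claim that $\Phi=\{\Phi_i\}$ is a witness for $\{q_i(A_i)\}\in\fR_\alpha$. Its target has finite asymptotic dimension by Proposition~\ref{prop:subsets}. Two orbits at distance $t$ have representatives $x,x'$ with $d(hx,hx')=t$ for all $h\in F_i$, so a control function for $\{g_i\}$ is also one for $\Phi$.

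Let $\mcB$ be a subfamily of the target with diameters at most $R\in\bbN$. For $i\in I$ and $a\in A_i$ put
\[
A_{i,a}=f_i^{-1}\big(B_{r_R}(f_i(a))\big)\subseteq X_i.
\]
By the choice of the $f_i$ and Lemma~\ref{lem:coarse}, the family $\{A_{i,a}\}$ lies in $\fR_\beta$ for some $\beta<\alpha$. By the induction hypothesis, with the pairs $(i,a)$ as indices, so does $\{q_i(A_{i,a})\}$.

Suppose that $B\in\mcB$ and $\Phi_i^{-1}(B)\neq\emptyset$, and pick $a\in A_i$ with $q_i(a)\in\Phi_i^{-1}(B)$. For any orbit $z\in\Phi_i^{-1}(B)$, the set $\Phi_i(z)$ is within Hausdorff distance $R$ of $\Phi_i(q_i(a))$, which contains $g_i(a)$. So $z$ has a representative $x\in X_i$ with $d(g_i(x),g_i(a))\le R$. Theorem~\ref{thm:ext}(1) gives $x\in B_{R+1}(A_{i,a})$. Therefore
\[
\Phi_i^{-1}(B)\subseteq B_{R+1}\big(q_i(A_{i,a})\big),
\]
and $\Phi^{-1}(\mcB)\in\fR_\beta$ by Lemma~\ref{lem:coarse} and Remark~\ref{rem:nbhd}.
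\end{proof}

We did not need the union theorems for a fixed ordinal \cite[Theorems 5.14 and 5.15]{KNR}, but they follow quickly as well. The second must be read with $\alpha\ge1$, as the unbounded family of two-point spaces $\{0,n\}\subseteq\mathbb{R}$ shows.

\begin{cor}
The collection $\fR_\alpha$ satisfies Finite Amalgamation Permanence for all $\alpha$, and Finite Union Permanence for $\alpha\ge1$.
\end{cor}

\begin{proof}
The first claim is clear for $\alpha=0$. It follows in general by induction, since the union of two witnesses is then a witness.

For the second, write each $X\in\mcX$ as $X_1\cup X_2$ with $X_j\in\mcX_j\in\fR_\alpha$. Take functions $f_j$ on $X_j$ from a witness for $\mcX_j$, and use Theorem~\ref{thm:ext} to obtain $g_j\colon X\to H_j$. The functions $(g_1,g_2)\colon X\to H_1\times H_2$ form a coarse map for the maximum metric. The target has finite asymptotic dimension, as one sees by taking products of pieces and pairs of colors. If a set of diameter at most $R\in\bbN$ has non-empty inverse image, then this inverse image contains a point $a$ of some $X_j$, and so lies in $g_j^{-1}(B_R(g_j(a)))$. By Theorem~\ref{thm:ext}(1), Remark~\ref{rem:nbhd} and the first claim, these inverse images form a family in $\fR_\beta$ for some $\beta<\alpha$.
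\end{proof}

Finally, we recall how the application \cite[Theorem 1.3]{KNR} is deduced. This is the only place where we rely on outside results. Countable groups carry proper left-invariant metrics.

\begin{cor}\label{cor:assembly}
Suppose that a countable group $G$ has regular FDC, that $\underline{E}G$ has a finite dimensional model, and that the finite subgroups of $G$ have bounded order. Then the assembly map
\[
H_n^G(\underline{E}G;\mathbb{K}_\mcA)\to K_n(\mcA[G])
\]
is split injective for all small additive $G$-categories $\mcA$. The same holds for
\[
H_n^G(\underline{E}G;\mathbb{L}^{\langle-\infty\rangle}_\mcA)\to L^{\langle-\infty\rangle}_n(\mcA[G])
\]
if $\mcA$ is a small additive $G$-category with involution and, for each finite $F\le G$, the groups $K_{-j}(\mcA[F])$ vanish for all large $j$.
\end{cor}

\begin{proof}
By \cite[Theorems 8.1 and 9.1]{Kas}, the statement is true when regular FDC is replaced by the hypothesis that $\{F\backslash G\mid F\le G\text{ finite}\}$ has FDC. This family lies in $\fR$ by Theorem~\ref{thm:quot}, so it remains to see that regular FDC implies FDC.

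FDC satisfies Coarse and Fibering Permanence, and it holds for every space of finite asymptotic dimension \cite[3.1.3, 3.1.4 and Theorem 4.1]{GTY13}. It then holds for every family of finite asymptotic dimension. Indeed, such a family embeds in the wedge of its members, and the wedge has finite asymptotic dimension: at scale $r$, remove the $r$-ball about the wedge point from all pieces and give it a new color. By induction on $\alpha$ and Fibering Permanence, every family in $\fR_\alpha$ has FDC.
\end{proof}

\end{document}
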